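\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\Sig}{\overline{\mathcal{S}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}
{\hfill$\Box$\end{trivlist}}

\title{A Short Proof of the Stability Criterion for\\ Switched SIS Epidemiological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of Ait Rami, Bokharaie, Mason and Wirth that uniform
stability of the linearisation of a switched SIS model implies uniform global
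asymptotic stability of its disease free equilibrium. The substitution
$w_i=x_i+x_i^2/2$ and a quadratic weight in time reduce the theorem to the
variation of constants formula. The proof takes a few lines and gives an
explicit decay estimate of the optimal order $1/t$. As a supplement, we show
that the equilibrium is uniformly globally asymptotically stable exactly when
the joint Lyapunov exponent is nonpositive, with no irreducibility assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof of the main stability theorem for SIS
(susceptible-infectious-susceptible) models with arbitrarily switching
parameters. The proof covers all measurable switching signals and all
nonnegative initial states, and it produces the required $\KL$ estimate in
closed form. Its only tools are the chain rule, the inequality
$s-s^2/2\le 1/2$, and variation of constants for a positive linear system.

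SIS models describe infections which leave no immunity behind. The version for
a population made up of several groups goes back to Lajmanovich and Yorke
\cite{LY76}; see also \cite{FIST07}. If the parameters are constant and the
infection graph is strongly connected, the disease dies out from every initial
state precisely when the basic reproduction number is at most one. Below the
threshold this follows by comparison with the linearisation. At the threshold
the linearisation does not decay, and extinction is due to the nonlinear term.

Ait Rami, Bokharaie, Mason and Wirth \cite{ABMW14} carried the extinction
result, including its critical case, over to switched models. Their proof starts
from an absolute norm which does not increase along the linearisation. Dual
vectors are used to locate the points where this norm may fail to decrease
strictly along the nonlinear system. On each annulus the norm is then corrected
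by a cut-off term near the boundary of the orthant, and uniformity is obtained
from the upper semicontinuity of the Clarke gradient and a covering argument. The
method was adapted to SIR and SIRS models in \cite{Pro13}. Later work treats
periodic models in discrete time \cite{GPSJ21} and randomly switched models
\cite{BS19}, for which the critical case is addressed in \cite{NS20}. These
later results have different hypotheses and conclusions, and we know of no other
proof of the criterion of \cite{ABMW14}.

The source of the difficulty is that the nonlinear term $-x_i(Bx)_i$ gives no
damping to a group whose contacts are all healthy. We avoid it by passing to the
variables $w_i=x_i+x_i^2/2$, which are damped by a fixed multiple of $x_i^2$
whatever the other groups do. The closest earlier technique known to us is the
substitution $-\log(1-x_i)$, of which $w_i$ is the second order Taylor
polynomial. Lee, Tenneti and Eun \cite{LTE19} used it for the time-invariant SI
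model, and Bartesaghi and Estrada \cite{BE21} for the time-invariant SIS model.
In both papers a tangent line at the initial state yields an inhomogeneous
linear system which bounds the transient. Here the truncated substitution is
valid on the whole orthant, and the linear bound changes with time so as to
force convergence to zero.

Notation is fixed in Section~\ref{sec:prelim}, and the model and the theorem of
\cite{ABMW14} are stated in Section~\ref{sec:problem}.
Section~\ref{sec:linear} recalls the variation of constants formula. The new
proof is in Section~\ref{sec:DFE}. Section~\ref{sec:threshold}, on which that
proof does not depend, uses the same calculation to determine the exact
threshold. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\RR^n_+$ for the nonnegative orthant and $\one$ for the vector of
ones. Inequalities between vectors or matrices are understood entrywise. The
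symbol $\|\cdot\|$ stands for the maximum norm and for the matrix norm it
induces, so that $\|S\|=\|S\one\|$ if $S\ge0$. A square matrix is \emph{Metzler}
if its off-diagonal entries are nonnegative.

\medskip
\noindent\textit{Switched Systems}
\smallskip

Let $\Sig$ be the set of measurable \emph{switching signals}
$\sigma:\RR_+\to\{1,\dots,m\}$. Solutions of a switched system
$\dot x=f_{\sigma(t)}(x)$ are locally absolutely continuous functions
\cite{CL55}, and all relations involving time derivatives are meant to hold
almost everywhere. The solution starting at $x^0$ is denoted by
$x(t,x^0,\sigma)$.

A function $\beta(r,t)$ on $\RR_+\times\RR_+$ is of class $\KL$ if it is
continuous, is strictly increasing in $r$ with $\beta(0,t)=0$, and decreases to
zero as $t\to\infty$. We call the origin \emph{uniformly stable} if for each
$\varepsilon>0$ there is a $\delta>0$ such that
$\|x(t,x^0,\sigma)\|\le\varepsilon$ for all $t\ge0$, all $\sigma\in\Sig$ and all
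$x^0\in\RR^n_+$ with $\|x^0\|\le\delta$. We call it \emph{uniformly globally
asymptotically stable} if, for some $\beta$ of class $\KL$,
\[
\|x(t,x^0,\sigma)\|\le\beta(\|x^0\|,t)
\qquad\text{for all } t\ge0,\ x^0\in\RR^n_+,\ \sigma\in\Sig .
\]
Neither property depends on the choice of norm.

\section{Problem Description}\label{sec:problem}

Consider $n$ groups, and let $x_i$ be the infected fraction of group $i$. In
mode $j\in\{1,\dots,m\}$, transmission is described by a matrix $B_j\ge0$ and
removal of infectives by a diagonal matrix $D_j$ with positive diagonal entries.
Put $A_j=B_j-D_j$ and
\[
d=\min_{i,j}\,(D_j)_{ii}>0 .
\]
The switched SIS model is
\begin{equation}\label{eq:sis}
\dot x=-D_{\sigma(t)}x+\bigl(I-\diag(x)\bigr)B_{\sigma(t)}x,
\qquad x(0)=x^0\in\RR^n_+ .
\end{equation}
The origin is its \emph{disease free equilibrium} (DFE), and the linearisation
there is
\begin{equation}\label{eq:lin}
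\dot x=A_{\sigma(t)}x .
\end{equation}
Only states in $[0,1]^n$ have a biological meaning, but we follow \cite{ABMW14}
in allowing all of $\RR^n_+$. The result to be reproved is Theorem~5.1 of that
paper, whose statements we cite by their numbers in the arXiv version.

\begin{theorem}[\cite{ABMW14}]\label{thm:old}
Suppose that the origin is uniformly stable for \eqref{eq:lin}, and that some
norm $v$ with $v(x)=v(|x|)$ is nonincreasing along all solutions of
\eqref{eq:lin}. Then the DFE of \eqref{eq:sis} is uniformly globally
asymptotically stable.
\end{theorem}

\section{Positive Linear Switched Systems}\label{sec:linear}

We need one textbook fact about linear systems, whose proof we include for
completeness.

\begin{lemma}\label{lem:voc}
Let $M(t)$ be a measurable, locally bounded family of Metzler matrices, with
evolution operator $\Phi(t,s)$. Then $\Phi(t,s)\ge0$ for $t\ge s$. If $u$ is
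locally integrable and $z$ is locally absolutely continuous with
$\dot z\le M(t)z+u(t)$, then
\[
z(t)\le\Phi(t,0)z(0)+\int_0^t\Phi(t,s)u(s)\,ds .
\]
\end{lemma}

\begin{proof}
Choose $c$ with $M+cI\ge0$ on $[s,t]$. The Picard iterates for the evolution
operator $e^{c(t-s)}\Phi(t,s)$ of $M+cI$ are nonnegative, so $\Phi(t,s)\ge0$.
Now apply variation of constants with the forcing term $\dot z-Mz\le u$.
\end{proof}

Let $\Phi_\sigma(t,s)$ be the evolution operator of \eqref{eq:lin}. A solution
of \eqref{eq:sis} satisfies
\begin{equation}\label{eq:metzler}
\dot x=\bigl(A_\sigma-\diag(B_\sigma x)\bigr)x ,
\end{equation}
and the matrix in brackets is Metzler. Hence $x\ge0$. It follows that
$\dot x\le A_\sigma x$, so $0\le x(t)\le\Phi_\sigma(t,0)x^0$ and the solution
exists for all $t\ge0$.

Finally, suppose that \eqref{eq:lin} is uniformly stable. Taking
$x^0=\delta\one$ in the definition gives
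$\|\Phi_\sigma(t,0)\|\le\varepsilon/\delta$ for all $t$ and $\sigma$. Since a
time shift of a signal is again a signal, there is a constant $K$ such that
every $\sigma\in\Sig$ satisfies
\begin{equation}\label{eq:K}
\|\Phi_\sigma(t,s)\|\le K\qquad\text{for all } 0\le s\le t .
\end{equation}

\section{Global Asymptotic Stability of the Disease Free Equilibrium}\label{sec:DFE}

The next theorem contains Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
If a signal $\sigma\in\Sig$ satisfies \eqref{eq:K}, then every solution of
\eqref{eq:sis} with $r=\|x^0\|>0$ obeys
\begin{equation}\label{eq:bound}
\|x(t,x^0,\sigma)\|\le\frac{K(1+r)^2}{1+1/r+dt/4},\qquad t\ge0 .
\end{equation}
In particular, if \eqref{eq:lin} is uniformly stable, then the DFE of
\eqref{eq:sis} is uniformly globally asymptotically stable.
\end{theorem}

\begin{remark}\label{rem:main}
(i)~The norm $v$ of Theorem~\ref{thm:old} plays no role here. Omitting it does
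not enlarge the class of systems, since the construction in
\cite[Section~4]{ABMW14} produces such a norm from uniform stability. However,
\eqref{eq:bound} concerns one signal at a time. It therefore also applies when
\eqref{eq:K} holds only for a restricted class of signals, such as those with a
given dwell time.

(ii)~The order $1/t$ is optimal. For $n=m=1$ and $B_1=D_1=d$ we have $K=1$ and
$x(t)=1/(1/r+dt)$.
\end{remark}

The case $m=1$ is \cite[Corollary~5.1]{ABMW14}, now with a rate.

\begin{corollary}\label{cor:auto}
If $m=1$ and $e^{A_1t}$ is bounded for $t\ge0$, then the DFE is globally
asymptotically stable and every solution is $O(1/t)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $A$, $B$ and $D=\diag(\alpha_i)$ for the matrices active at time $t$.

\smallskip\noindent
\textbf{Step 1:} Put $w_i=x_i+x_i^2/2$. As $0\le x\le w$, $B\ge0$ and
$\alpha_i\ge d$,
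\begin{equation}\label{eq:w}
\dot w_i=(1+x_i)\dot x_i
=-\alpha_iw_i-\frac{\alpha_i}{2}x_i^2+(1-x_i^2)(Bx)_i
\le (Aw)_i-\frac d2\,x_i^2 .
\end{equation}

\noindent
\textbf{Step 2:} For every number $g\ge1$,
\begin{equation}\label{eq:square}
g\,w_i-g^2x_i^2\le g\,x_i-\tfrac12(g\,x_i)^2\le\tfrac12 .
\end{equation}
Put $\tau(t)=1+1/r+dt/4$ and $z=\tau^2w$. By \eqref{eq:w}, and by
\eqref{eq:square} with $g=\tau$,
\[
\dot z_i\le (Az)_i+\frac d2\bigl(\tau w_i-\tau^2x_i^2\bigr)\le (Az)_i+\frac d4 .
\]

\noindent
\textbf{Step 3:} We have $\tau(0)\|w(0)\|=(1+r)(1+r/2)\le(1+r)^2$. Thus
Lemma~\ref{lem:voc} and \eqref{eq:K} give
\[
\tau(t)^2\|x(t)\|\le\|z(t)\|
\le K\Bigl((1+r)^2\tau(0)+\frac{dt}{4}\Bigr)\le K(1+r)^2\tau(t),
\]
which is \eqref{eq:bound}. Its right hand side, extended by zero at $r=0$, is of
class $\KL$. Under uniform stability one constant $K$ serves for all signals,
and the last assertion follows.
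\end{proof}

\begin{remark}[Epidemiological Interpretation]
For $x^0\in[0,1]^n$ the theorem shows that the prevalence in every group is
below $\varepsilon$ from time $16K/(d\varepsilon)$ onwards. This deadline
involves only the slowest removal rate $d$ and the largest amplification $K$
allowed by the linearised model. Moreover, Steps 1--3 use only that $x\ge0$ and
$\dot x_i\le-\alpha_ix_i+(1-x_i)(Bx)_i$. The same deadline therefore holds for
the infectives in SIR and SIRS models in which
$\dot x_i=-\alpha_ix_i+s_i(Bx)_i$, with a susceptible fraction $s_i\le1-x_i$.
\end{remark}

\section{The Joint Lyapunov Exponent as an Exact Threshold}\label{sec:threshold}

The \emph{joint Lyapunov exponent} of $\MM=\{A_1,\dots,A_m\}$ is
\[
\rho(\MM)=\limsup_{t\to\infty}\frac1t\log\sup_{\sigma\in\Sig}\|\Phi_\sigma(t,0)\| .
\]
Let $\GG$ be the directed graph on $\{1,\dots,n\}$ with an edge from $k$ to
$i\ne k$ whenever $(B_j)_{ik}>0$ for some $j$. In \cite{ABMW14},
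Theorem~\ref{thm:old} is applied when $\rho(\MM)<0$, and when $\rho(\MM)=0$ and
$\GG$ is strongly connected. We now recover these cases and remove the condition
on $\GG$. To do so we treat the strongly connected components one after another,
as Khanafer, Ba\c{s}ar and Gharesifard \cite{KBG16} did for time-invariant
models. For $m=1$ we claim no novelty for the qualitative conclusion.

The following lemma and its argument come from the proof of
\cite[Proposition~4.1]{ABMW14}.

\begin{lemma}\label{lem:bounded}
If $\GG$ is strongly connected and $\rho(\MM)\le0$, then \eqref{eq:K} holds for
all $\sigma\in\Sig$ with a common constant $K$.
\end{lemma}

\begin{proof}
For large $c$ we have $e^{A_j}\ge e^{-c}(I+cI+A_j)\ge0$ for all $j$. So
$Q=e^{A_m}\cdots e^{A_1}$ has a positive diagonal, and $Q_{ik}>0$ for each edge
from $k$ to $i$. Hence all entries of $Q^n$ are at least some $\gamma>0$. Let
$S=\Phi_\sigma(t,s)$ and fix $i,k$. For each integer $N\ge1$, the matrix
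$(Q^nS)^N$ is an evolution operator of \eqref{eq:lin} over a time $N(t-s+mn)$,
and its $(k,k)$ entry is at least $(\gamma S_{ik})^N$. As $\rho(\MM)\le0$, this
forces $S_{ik}\le1/\gamma$.
\end{proof}

\begin{theorem}\label{thm:threshold}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\rho(\MM)\le0$;
\item the DFE of \eqref{eq:sis} is uniformly globally asymptotically stable;
\item the DFE of \eqref{eq:sis} is uniformly stable.
\end{enumerate}
If they hold and $\GG$ has $\ell$ strongly connected components, then there is a
constant $C$ such that, for all $\sigma\in\Sig$, $t\ge0$ and $r=\|x^0\|>0$,
\begin{equation}\label{eq:bound2}
\|x(t,x^0,\sigma)\|\le C(1+r)^2\,\bigl(1+1/r+dt/4\bigr)^{-2^{1-\ell}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $b=\max_j\|B_j\|$. It is clear that (ii) implies (iii).

Assume (iii) and fix $\varepsilon>0$. For some $\delta>0$, every solution
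starting at $\delta\one$ stays below $\varepsilon\one$. By \eqref{eq:metzler} it
satisfies $\dot x\ge(A_\sigma-b\varepsilon I)x$. Lemma~\ref{lem:voc}, applied to
$-x$, yields
\[
\delta e^{-b\varepsilon t}\Phi_\sigma(t,0)\one\le x(t)\le\varepsilon\one .
\]
Thus $\rho(\MM)\le b\varepsilon$ for every $\varepsilon>0$, which proves (i).

Assume (i). We prove \eqref{eq:bound2}, which implies (ii). Order the components
of $\GG$ so that all $A_j$ are block lower triangular. A superscript $(p)$ will
denote the $p$th block of a vector or the $p$th diagonal block of a matrix. The
evolution operator of $A_\sigma^{(p)}$ is $\Phi_\sigma^{(p)}$, so each diagonal
block has a nonpositive exponent. By Lemma~\ref{lem:bounded}, one constant $K$
bounds all the $\|\Phi_\sigma^{(p)}(t,s)\|$.

With $w$ and $\tau$ as in Section~\ref{sec:DFE}, we show by induction on $p$
that
\begin{equation}\label{eq:induction}
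\|w^{(p)}(t)\|\le C_p(1+r)^2\,\tau(t)^{-2^{1-p}},
\end{equation}
where $C_p$ is independent of $x^0$ and $\sigma$. Put $g=\tau^{2^{1-p}}$, so
that $1\le g\le\tau$ and $\dot g\le d/4$. Put $L=b\max_{q<p}C_q$, with $L=0$ if
$p=1$. By the induction hypothesis, the earlier blocks contribute at most
$L(1+r)^2/g^2$ to each entry of $(Aw)^{(p)}$. By \eqref{eq:square},
$g\,x_i^2\ge w_i-1/(2g)$. Hence \eqref{eq:w} shows that $y=g\,w^{(p)}$ satisfies
\[
\dot y\le A^{(p)}y+\frac d4w^{(p)}-\frac d2w^{(p)}
+\Bigl(\frac d4+L(1+r)^2\Bigr)\frac{\one}{g}
=(A^{(p)}-aI)y+a\Bigl(1+\frac{4L}{d}(1+r)^2\Bigr)\one ,
\]
where $a=d/(4g)$. The evolution operator of $A^{(p)}-aI$ is
$e^{-\int_s^ta}\,\Phi_\sigma^{(p)}(t,s)$. Furthermore,
\[
\int_0^ta(s)e^{-\int_s^ta}\,ds\le1,\qquad
\|y(0)\|\le\tau(0)\|w(0)\|\le(1+r)^2 .
\]
Lemma~\ref{lem:voc} now gives \eqref{eq:induction} with $C_p=K(2+4L/d)$. Since
$0\le x\le w$ and $\tau\ge1$, we obtain \eqref{eq:bound2} with $C=\max_pC_p$.
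\end{proof}

\begin{remark}\label{rem:chain}
The exponent in \eqref{eq:bound2} cannot be improved. Take $m=1$, $D_1=I$ and
$B_1=I+J$, where $J$ has ones on the first subdiagonal and zeros elsewhere. Then
$\rho(\MM)=0$, $\ell=n$, and
\[
\dot x_1=-x_1^2,\qquad \dot x_p=-x_p^2+(1-x_p)x_{p-1}\quad(2\le p\le n).
\]
For $x^0=\one$ we have $x_1=1/(1+t)$. If $x_{p-1}\ge c(1+t)^{-2\theta}$ with
$0<c\le1$ and $\theta>0$, then $u=\frac c2(1+t)^{-\theta}$ satisfies $u(0)\le1$
and $\dot u\le0\le-u^2+(1-u)x_{p-1}$, so $x_p\ge u$. By induction,
$x_n(t)\ge2^{1-n}(1+t)^{-2^{1-n}}$.

For $n\ge2$ the matrix $e^{Jt}$ is unbounded, although the DFE is globally
asymptotically stable. So the condition of Corollary~\ref{cor:auto} is not
necessary for global asymptotic stability, a point raised in the concluding
section of \cite{ABMW14}.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}

After a quadratic substitution and a quadratic weight in time, the switched SIS
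model is dominated by its own linearisation with a constant forcing term. The
stability criterion of \cite{ABMW14} follows at once, together with the optimal
order of decay. Applied block by block, the same calculation shows that
$\rho(\MM)\le0$ is the exact condition for uniform global asymptotic stability.

It would be of interest to find a similar substitution for models with a latent
class. There the saturation and the removal of infectives act on different
coordinates, and \eqref{eq:w} is not directly available.

\end{document}
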